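\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pp}{\mathcal{P}}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\Gate}{\mathrm{Gate}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sg}[1]{\mathsf{#1}}
\newcommand{\st}[1]{\mathit{#1}}
\newcommand{\chain}{\mathrm{chain}}
\newcommand{\fr}{\mathrm{frame}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Bisimulation Finiteness of Pushdown Systems\\
Without $\varepsilon$-Transitions Is 2-EXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

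\begin{document}
\maketitle

\begin{abstract}
We construct pushdown systems without $\varepsilon$-transitions that are bisimilar to finite systems, but only to ones of doubly exponential size. We also prove that bisimulation finiteness of such systems is 2-$\EXP$-hard. Both results match the known upper bounds; the previous lower bounds were singly exponential. For systems with one control state (BPA) we lower the upper bound on the size to a single exponential and show that the problem is $\EXP$-complete.
\end{abstract}

\section{Introduction}

\paragraph{General background.}
An infinite-state system may have only finitely many behaviours. One then wants to recognize this, and to know how large the equivalent finite system can be. For deterministic pushdown automata and language equivalence the size is doubly exponential: the upper bound is due to Valiant~\cite{Val}, and the lower bound, which uses $\varepsilon$-moves, to Meyer and Fischer~\cite{MF}. For nondeterministic systems and bisimilarity the recognition problem is called \emph{bisimulation finiteness}.

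\paragraph{Bisimulation finiteness of pushdown systems.}
Jan\v{c}ar~\cite{Jan} proved the problem decidable, using bisimilarity checking, which is Ackermann-complete~\cite{ZYLX}, as a subroutine. G\"oller and Parys~\cite{GP20} showed that a finite bisimulation quotient of a pushdown system has at most six-fold exponential size. Later~\cite{GP23} they reduced this to a double exponential and obtained a 2-$\EXP$ algorithm. These bounds also hold with deterministic $\varepsilon$-transitions, and for that larger class they proved 2-$\EXP$-hardness. For the $\varepsilon$-free systems of~\cite{GP20}, the best lower bounds we know of are exponential size and $\EXP$-hardness~\cite{KM,Srba}.

For BPA, decidability is due to Burkart, Caucal and Steffen~\cite{BCS}, and the complexity was known to lie between $\mathsf{PSPACE}$~\cite{Srba} and 2-$\EXP$. Closing this gap is one of the questions raised in~\cite{GP20}.

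\paragraph{Our contribution.}
We close both gaps. For $\varepsilon$-free pushdown systems the optimal size bound is doubly exponential and the problem is 2-$\EXP$-complete. For BPA the optimal bound is singly exponential and the problem is $\EXP$-complete.

Both results concern how much a system can forget. Without $\varepsilon$-transitions every pop is observable, so a run that inspects one bit deep in the stack exposes much else on the way. In a bisimulation-finite system this information has to be masked by other runs. We show that polynomially many control states can mask exponentially many bits while preserving a selected one (Section~\ref{sec:core}), and that a single control state can forget very little (Section~\ref{sec:bpa}).

\paragraph{Future research questions.}
Our lower bound uses a growing number of control states, and we do not determine the complexity for a fixed number $k\ge2$ of them. It also depends on nondeterminism, so it says nothing about regularity of deterministic pushdown automata.

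\section{Preliminaries}

All labeled transition systems are finitely branching. Let $\sim_0$ relate all states, and let $s\sim_{k+1}s'$ if every transition of either state is matched by an equally labeled transition of the other, with $\sim_k$-related targets. \emph{Bisimilarity} $\sim$ is the intersection of all $\sim_k$. A \emph{process} is a bisimulation class; we often write a state for its class. The \emph{index} of a state is the number of classes reachable from it, that is, the size of its bisimulation quotient. A state is \emph{bisimulation-finite} if its index is finite. Intervals consist of integers, and logarithms are binary.

A \emph{pushdown system} (PDS) $\Pp$ has finite sets $Q$ of control states and $\Gamma$ of stack symbols, finitely many rules $pX\to_a q\alpha$ with $\alpha\in\Gamma^*$, and an initial configuration in $Q\Gamma^*$. Such a rule induces the transitions $pX\gamma\to_a q\alpha\gamma$. There are no silent actions. The size $|\Pp|$ is the length of this description, and the index of $\Pp$ is that of its initial configuration. A \emph{BPA} is a PDS with one control state, which we omit from the notation. In proofs we also allow infinite stacks.

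\begin{theorem}[G\"oller and Parys~\cite{GP23}]\label{thm:known}
A bisimulation-finite PDS $\Pp$ has index at most $2^{2^{|\Pp|^{O(1)}}}$. Given a PDS $\Pp$ and $F\geq1$, one can decide in time $(2F)^{|\Pp|^{O(1)}}$ whether its index is at most $F$.
\end{theorem}

We use this theorem only for membership in the complexity classes below. Our results are the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every $n\ge2$ there is a bisimulation-finite PDS of size $n^{O(1)}$ and index at least $2^{2^n}$.
\item Bisimulation finiteness of PDS is 2-$\EXP$-complete.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:bpa}
\begin{enumerate}
\item A bisimulation-finite BPA $\Pp$ has index $2^{O(|\Pp|^2\log|\Pp|)}$.
\item Bisimulation finiteness of BPA is $\EXP$-complete.
\end{enumerate}
\end{theorem}

One exponential is unavoidable for BPA, as the rules $X_0\to_a\varepsilon$ and $X_{i+1}\to_aX_iX_i$ show.

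\paragraph{Convention.}
We regard a finite set of processes as the process that has an $a$-transition to each member and no other transitions. The tuple $\tup{u_1,\dots,u_k}$ is the process with exactly the transitions labeled $a_i$ to $u_i$, where $a,a_1,a_2,\dots$ are distinct actions. Two sets or two tuples are the same process exactly when they are equal as sets or tuples of processes. We put $d^0=\emptyset$ and $d^1=\{d^0\}$. A PDS realizes a nested expression by using an auxiliary control state or top stack symbol for each subexpression.

\section{Some basics on bisimilarity}

The first lemma is the uniqueness of solutions of guarded equations~\cite{Mil}.

\begin{lemma}\label{lem:unique}
Let $M$ be a set of states, and let $g(s)$ be a process for each $s\in M$. Suppose that each $s\in M$ is bisimilar to an expression built by at least one set or tuple constructor from members of $M$ and fixed processes, and that replacing the members $s'$ of $M$ in it by $g(s')$ yields $g(s)$. Then $s\sim g(s)$ for all $s\in M$.
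\end{lemma}

\begin{proof}
Both constructors turn $\sim_k$-related arguments into $\sim_{k+1}$-related results. Hence $s\sim_kg(s)$ for all $s\in M$, by induction on $k$.
\end{proof}

Fix a PDS and a control state $q$. A \emph{push game} is a finite graph. Every nonterminal node belongs to Attacker or Defender and has two outgoing edges, labeled by stack words. In a position $(v,\sigma)$ the owner of $v$ chooses an edge, and its label is pushed onto the stack $\sigma$. A terminal node carries a pair $\theta,\theta'\in Q\Gamma^*$, and Defender wins there if $\theta\sigma\sim\theta'\sigma$. Defender also wins all infinite plays. The next lemma is standard Defender's forcing~\cite{JS,BGKM}.

\begin{lemma}\label{lem:game}
Given a push game and a position, one can extend the PDS in polynomial time, without new control states, and find two configurations that are bisimilar if and only if Defender wins.

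Both configurations are bisimulation-finite under the following condition. The stacks obtainable by pushing edge labels carry an equivalence with finitely many classes, which is preserved by these pushes and determines the processes $\theta\sigma,\theta'\sigma$ of terminal nodes, and these processes are bisimulation-finite.
\end{lemma}

\begin{proof}
Represent $(v,\sigma)$ by the pair $qX_v\sigma,\ qX'_v\sigma$, with new symbols $X_v,X'_v$. At a terminal node these behave as $\{\theta\sigma\}$ and $\{\theta'\sigma\}$. Otherwise let $s_0,s_0'$ and $s_1,s_1'$ represent the successor positions. For Attacker use $\tup{s_0,s_1}$ and $\tup{s_0',s_1'}$. For Defender use
\[
\{\tup{s_0,s_1},\tup{s_0',s_1'}\}\quad\text{and}\quad\{\tup{s_0,s_1'},\tup{s_0',s_1}\}.
\]
The former are $\sim_{k+1}$-related iff $s_i\sim_ks_i'$ for both $i$. The latter are $\sim_{k+2}$-related iff this holds for some $i$. So from a bisimilar pair Defender can maintain bisimilarity and win. Conversely, the pairs of winning positions are $\sim_k$-related by induction on $k$. For the last claim, relating the same new symbol over equivalent stacks gives, together with $\sim$, a bisimulation.
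\end{proof}

Reductions like the following one are due to Srba~\cite{Srba}.

\begin{lemma}\label{lem:reduction}
Given bisimulation-finite configurations $u,v$ of a PDS, one can construct in polynomial time a PDS with the same control states that is bisimulation-finite if and only if $u\sim v$.
\end{lemma}

\begin{proof}
Append a new symbol $\partial$ without rules to $u$ and $v$, so that they can be started on top of any stack. With new symbols realize the process $\Omega=\{\tup{\Omega,v},\tup{d^0,v}\}$ and let
\[
qZ\sigma=\{\tup{q\sigma,u},\tup{\Omega,v},\tup{d^0,v}\},\qquad qS\sigma=\{qSZ\sigma,q\sigma\}.
\]
Start from $qS\partial$. If $u\sim v$, then $qZ^i\partial\sim\Omega$ for all $i\ge1$, and the index is finite. Otherwise the map from $q\sigma$ to $qZ\sigma$ is injective on processes and misses $q\partial=d^0$. Hence the configurations $qZ^i\partial$ are pairwise non-bisimilar.
\end{proof}

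\section{The heart of the proof}

The following process forgets which member of $S^0$ or $S^1$ it was given, but remembers which of the two sets it came from. For finite sets of processes let
\[
\Gate(U;S^0,S^1)=\{U\cup S^0\}\cup\{\{v\}\cup S^0\mid v\in S^1\}.
\]
Put $\Gate^0(S^0,S^1)=\Gate(\emptyset;S^0,S^1)$ and $\Gate^1(S^0,S^1)=\{\{v\}\cup S^0\mid v\in S^1\}$.

\begin{lemma}\label{lem:gate}
\begin{enumerate}
\item If $u\in S^c$, then $\Gate(\{u\};S^0,S^1)=\Gate^c(S^0,S^1)$.
\item Let $K^0,K^1$ be disjoint sets of processes, and let $u^c\in K^c$ and $S^c,\bar S^c\subseteq K^c$ for $c=0,1$. Then $\Gate(\{u^0\};S^0,S^1)\ne\Gate(\{u^1\};\bar S^0,\bar S^1)$.
\item Let $u\in\{g_0,g_1\}\subseteq\{u\}\cup S^c$. Then $\Gate(\{u\};S^0,S^1)$ equals $\Gate(\{g_0,g_1\};S^0,S^1)$ if $c=0$, and $\Gate(\{g_0\};S^0,S^1\cup\{g_1\})$ if $c=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points 1 and 3 are identities of sets. In Point 2, the first process has a member that is a subset of $K^0$, and the second has none.
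\end{proof}

Until the end of Section~\ref{sec:core} a \emph{stack} is a word in $\{0,1\}^*0^\omega$. A PDS over such stacks becomes an ordinary PDS by replacing $0^\omega$ with a bottom symbol $\bot$, with a rule $p\bot\to_aq\alpha\bot$ for each rule $p0\to_aq\alpha$.

\begin{definition}
A \emph{tester} for a predicate $\chi$ on stacks is a PDS with stack alphabet $\{0,1\}$ and three distinguished control states $q,q^0,q^1$ such that, for two distinct bisimulation-finite processes $u^0,u^1$ and all stacks $\sigma$,
\[
q^0\sigma\sim u^0,\qquad q^1\sigma\sim u^1,\qquad q\sigma\sim u^{\chi(\sigma)}.
\]
\end{definition}

\begin{lemma}\label{lem:circuit}
Consider a Boolean circuit whose inputs have the form ``the top bit after $i$ pops'' or ``$\chi$ holds after $i$ pops'', where $i$ is given in unary and $\chi$ by a tester. A tester for its output can be constructed in polynomial time.
\end{lemma}

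\begin{proof}
For an input, $q$ pops $i$ bits and then enters $d^b$, where $b$ is the top bit, or the given tester. The state $q^c$ idles equally long and enters the corresponding constant.

For a binary gate of the circuit, let $u$ be the pair of the test states of its two inputs. Let $S^c$ consist of the pairs of their constant states on which the gate has value $c$. We may assume all gates are \textsc{nand}, so both sets are nonempty. Let $q$ behave as $\Gate(\{u\};S^0,S^1)$ and $q^c$ as $\Gate^c(S^0,S^1)$. This is a tester by Points 1 and 2 of Lemma~\ref{lem:gate}, and it adds a constant number of states.
\end{proof}

\section{Main technical theorem}

Lemma~\ref{lem:circuit} reaches only polynomially deep into the stack. We need testers that reach exponentially deep. For powers of two $D,L$ put
\[
T=DL=2^\ell,\qquad R=2D+\log L+1.
\]
Call $(D,L,m)$ \emph{admissible} if $R<L$ and $m\ge4\ell+7$. For instance, $R<L$ holds when $L=4D$ and $D\geq4$. A \emph{block} is a word of $m$ bits. We write $\sigma\dn$ for $\sigma$ without its top block, and $h(\sigma)$ for the number written in the top $\log L$ bits of $\sigma$. Congruences $\equiv$ are modulo $L$.

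For predicates $\varphi,\psi$ let $\chain_{\varphi,\psi}(\sigma,t)$ mean that
\[
h(\sigma\dn^i)\equiv t-i\ \text{ for } i\in[0,t],\qquad \varphi(\sigma\dn^i)\ \text{ for } i\in[0,t),\qquad\text{and}\qquad\psi(\sigma\dn^t).
\]

\begin{theorem}\label{thm:technical}
Let $(D,L,m)$ be admissible and let $I\subseteq[0,T)$ be an interval. From testers for $\varphi$ and $\psi$ one can construct a tester for $\exists t\in I.\,\chain_{\varphi,\psi}(\sigma,t)$, in time polynomial in $m$ and in their sizes.
\end{theorem}

We first derive the lower bounds from this theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Point 1.} Take $D=2^n$, $L=4D$, $m=4\ell+7$ and $I=\{(D-1)L\}$. Let $\varphi$ be true, let $\psi$ be the last bit of the top block, and let $q$ be the resulting test state. Add a state $s$ with $s\sigma=\tup{s0\sigma,s1\sigma,q\sigma}$, and start from $s0^\omega$. The class of $s\sigma$ depends only on the top $T$ blocks, so the index is finite.

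For $y\in\{0,1\}^D$ choose $\sigma_y$ with $h(\sigma_y\dn^i)\equiv-i$ for $i<T$ and $\psi(\sigma_y\dn^{iL})=y_i$ for $i<D$. After pushing $(D-1-i)L$ further blocks with consecutive values of $h$, the test yields $y_i$. Thus the $2^D$ reachable configurations $s\sigma_y$ are pairwise non-bisimilar.

\emph{Point 2.} Membership follows from Theorem~\ref{thm:known}. By~\cite{CKS} it is 2-$\EXP$-hard to decide whether an alternating Turing machine accepts, given $n\ge2$ in unary, if it starts in cell $0$ of a blank tape and stays in the cells $[0,K-2]$, where $K=2^n$. We assume that each configuration has two successors, which coincide for the initial one, and that each computation reaches an accepting or rejecting state and stays in it.

Write a computation as a word $\lambda_0\lambda_1\cdots$ with $K$ letters per configuration. The letter under the head also holds the state and a \emph{choice bit} that selects the next transition. Let $\lambda_i$ be blank for $i<0$. Then one local rule determines every $\lambda_i$ with $i\ge1$, except for its choice bit, from $\lambda_{i-K-1},\lambda_{i-K},\lambda_{i-K+1}$.

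Take $D=2K$, $L=4D$ and a sufficiently large polynomial $m$. A block contains $h$, a letter (the blank is coded by zeros), and at the bottom one bit reserved for Attacker. Consider the push game that starts with a block containing $h=0$ and $\lambda_0$ on top of $0^\omega$. In each round Attacker pushes his bit and Defender pushes the rest of a block. Attacker may then move to a terminal node, which compares the states $q$ and $q^1$ of a tester for the following predicate:
\begin{quote}
$h(\sigma)\equiv h(\sigma\dn)+1$; and if $h(\sigma)=0$, then the top letter obeys the local rule, is not rejecting, and, if it holds a universal state, has Attacker's bit as its choice bit.
\end{quote}
Here bit $d$ of the letter $k$ places earlier, for $k\in[K-1,K+1]$, is read as $\chain_{\mathrm{true},\psi_d}(\sigma,kL)$, where $\psi_d$ is bit $d$ of the top letter. As long as the values of $h$ are consecutive, this gives the right letter, including blanks before $\lambda_0$. Theorem~\ref{thm:technical} and Lemma~\ref{lem:circuit} provide the tester in polynomial time.

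Defender can keep the predicate true forever if and only if the machine accepts. The predicate depends only on the top $T$ blocks, so Lemma~\ref{lem:game} yields two bisimulation-finite configurations. Lemma~\ref{lem:reduction} completes the reduction.
\end{proof}

\section{Overview of the proof of Theorem~\ref{thm:technical}}

\begin{enumerate}
\item We represent a bit $c$ by a process $B(t,c)$ indexed by a \emph{time} $t<T$. Each stack offers a few \emph{lists} of such processes. A bit of time $t$ is computed from bits of time $t-1$, some of which come from lists one block deeper. In these lists only $D$ times, spaced $L$ apart, can carry a one.
\item The main task is to read one entry of a list and forget the others. The run that pops down to the list first passes through rounds $R-1,\dots,1$. Each round is a $\Gate$ with side moves that behave as if the list had been overwritten from some entry on. The rounds above $D$ erase the entries one by one, and then their common offset.
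\item A side move cannot modify the list in place. Instead it pushes a \emph{record}, one block per round. In rounds $D,\dots,1$ it guesses the entries, from the last to the first, and compares them with a delayed copy of the list.
\item The record has fewer than $L$ blocks, so a wrong guess of entry $j$ is noticed in time to blank out the entries from $j+2$ on. What remains is one of the side moves of that round. Wrong guesses therefore add no behaviour.
\item The counters in a record must be guessed as well, and all mistakes there lead to one process $J$. This requires a tester for records, which we obtain from the case $D=1$ of the theorem.
\end{enumerate}

\section{Records reproduce lists}\label{sec:records}

Fix the data of Theorem~\ref{thm:technical}. This section concerns only functions of the stack; processes return in Section~\ref{sec:core}.

\paragraph{Patterns.}
A \emph{pattern} is a pair $p=(o,y)$ with $o\in[0,L)$ and $y=y_0\cdots y_{D-1}\in\{0,1\}^D$. We put $y_i=0$ for $i\ge D$ and $\pos(p)=\{o+iL\mid y_i=1\}$. For $r\ge1$ let
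\[
j(r)=r-1\ \text{ if } r\le D,\qquad j(r)=\max(2D-r,0)\ \text{ otherwise}.
\]
For $e\in\{0,1\}^3$ let $\pi_{r,e}(o,y)=(o',y')$, where $y'$ is $y_0\cdots y_{j(r)-1}e_1e_200\cdots$ cut to length $D$. If $2D<r<R$, then $o'$ is $o$ with its bit number $r-2D$ replaced by $e_3$ (bits are numbered from $1$); otherwise $o'=o$. For a set $Y$ we write $Y[t{:=}1]=Y\cup\{t\}$ and $Y[t{:=}0]=Y\setminus\{t\}$.

\paragraph{Frames and records.}
Let $[t]$ be the $\ell$-bit code of $t\bmod T$, with the least significant bit on top. For $z\in\{\sg X,\sg P,\sg G,\sg C\}$, coded by two bits, let $\fr(r,z,t)=[r-1]\,z\,[t]$.

We divide a block into the fields $h,o\in[0,L)$, with $h$ on top, $r,\hat t\in[0,T)$, three bits $w_1,w_2,\st{first}$, four bits $\st{op}$, and padding. Ten values of $\st{op}$ are used: $\st{set}(e)$ for $e\in\{0,1\}^3$ and $\st{guess}(b)$ for $b\in\{0,1\}$. Field names refer to the top block of the stack $\sigma$ under discussion. For every stack define, modulo $L$,
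\[
o_{\sg X}(\sigma)=h,\qquad o_{\sg P}(\sigma)=h+1,\qquad o_{\sg G}(\sigma)=o-r,\qquad o_{\sg C}(\sigma)=0.
\]

If $\st{first}=0$, let $r^-,t^-,o^-,h^-$ be the fields $r,\hat t,o,h$ of $\sigma\dn$. If $\st{first}=1$, write
\begin{equation}\label{eq:base}
\sigma\dn=\fr(r^-,z,t^-)\,\sigma'\qquad\text{with } r^-\in[1,T],\ t^-\in[0,T),
\end{equation}
and put $o^-=o_z(\sigma'\dn)$ and $h^-=-1$. The top block is \emph{correct} if its padding is zero, $r=r^--1<R$, $\hat t=t^-$, $h=h^-+1$, and one of the following holds:
\begin{itemize}
\item $\st{op}=\st{set}(e)$, and for $(o',y')=\pi_{r+1,e}(o^-,0^D)$ we have $o=o'$ and $w_1w_2=y'_ry'_{r+1}$;
\item $\st{op}=\st{guess}(b)$, $\st{first}=0$, $o=o^-$, and $w_1w_2$ equals $b\,w_1(\sigma\dn)$ if $r<D$ and $00$ otherwise.
\end{itemize}
Inductively, $\sigma$ is a \emph{record} if its top block is correct and either $\st{first}=1$ or $\sigma\dn$ is a record. Every record satisfies $h+r<R$. A correct block is determined by $\st{first}$, $\st{op}$ and the stack below it, which gives the following.

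\begin{observation}\label{obs:unique}
Fix one of the ten operations. If $\sigma$ is a record with $r\ge1$, then exactly one block with this operation and $\st{first}=0$ extends $\sigma$ to a record. For all other $\sigma$ there is no such block. If $1\le r\le R$, then exactly one block with a given operation $\st{set}(e)$ and $\st{first}=1$ extends $\fr(r,z,t)\sigma$ to a record.\qed
\end{observation}

\paragraph{Signals.}
A \emph{signal} $x$ assigns a bit $x(\sigma,t)$ to every stack and every $t\in[0,T)$. We write $x(\sigma)$ for the set of times at which this bit is $1$. There are two constant signals $\sg0,\sg1$. The others have value $0$ at time $-1$ and are defined below by recursion on $t$.

Let $z$ range over $\sg X,\sg P,\sg G,\sg C$, where $\sg C$ abbreviates
\[
\sg C(\fr(r,z,t')\sigma,\,t)=\sg C_z(\sigma,t).
\]
All signals in the equations are evaluated at $(\sigma,t)$, except that $x'$ means $x(\sigma,t-1)$ and $z^-$ means $z(\sigma\dn,t-1)$. Put $\tau_i=(i+1)L+h+1$ and $j=j(r+1)$.
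\begin{align*}
\sg X&=(t\equiv h)\land\big((t=0\land\psi)\lor(\varphi\land\sg X^-)\big),\\
\sg{Acc}&=\sg{Acc}'\lor(t\in I\land\sg X),\\
\sg K_z&=z^-\lor(t\not\equiv1\land\sg K_z'),\qquad\qquad \sg C_z=(t\equiv0)\land\sg K_z,\\
\sg P&=(t\equiv h+1)\land
\begin{cases}
(t=\tau_j\land e_1)\lor(t=\tau_{j+1}\land e_2)&\text{if }\st{op}=\st{set}(e)\text{ and }t\ge\tau_j,\\
\sg C^-&\text{otherwise, if }\st{first}=1,\\
\sg P^-&\text{otherwise,}
\end{cases}\\
\sg V&=\sg V'\lor\big(t=\tau_r\land\st{op}=\st{guess}(\sg P^-)\big),\\
\sg G&=(t\equiv o-r)\land\sg V\land\big(\sg G^-\lor(t=o+(r+2)L-r\land w_2(\sigma\dn))\big),\\
\sg{Out}^c&=(\sigma\text{ is a record})\land(r=0)\land
\begin{cases}
c&\text{if }t=\hat t,\\
\sg G\lor(t=o\land w_1)\lor(t=o+L\land w_2)&\text{otherwise,}
\end{cases}
\end{align*}
where $c\in\{0,1\}$. Informally, $\sg P$ is the delayed copy of the list, $\sg V$ verifies a guess, and $\sg G$ carries the guessed entries.

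Clearly $\sg X(\sigma,t)=\chain_{\varphi,\psi}(\sigma,t)$, so the predicate to be tested is $\sg{Acc}(\sigma,T-1)$. Because of the congruence conditions, for \emph{every} stack $\sigma$ and every $z$ there is a unique pattern $p_z(\sigma)$ with offset $o_z(\sigma)$ such that $z(\sigma)=\pos(p_z(\sigma))$. Moreover, $\sg C_z(\sigma,(i+1)L)$ says that $z(\sigma\dn)$ meets $[iL,(i+1)L)$. Hence
\begin{equation}\label{eq:copy}
p_z(\sigma\dn)=(o,y)\quad\text{implies}\quad\sg C_z(\sigma,(i+1)L)=y_i\ \text{ for } i<D-1.
\end{equation}

\paragraph{The target of a record.}
We assign a pattern $p(\sigma)$ to every record. Let $p^-=(o^-,y^-)$ be $p(\sigma\dn)$ if $\st{first}=0$, and $p_z(\sigma'\dn)$ in the situation of~\eqref{eq:base}. Define
\begin{equation}\label{eq:target}
p(\sigma)=\begin{cases}
\pi_{r+1,e}(p^-)&\text{if }\st{op}=\st{set}(e),\\
\pi_{r+1,(b,y^-_{r+1},0)}(p^-)&\text{if }\st{op}=\st{guess}(b),\ r<D\text{ and }b\ne y^-_r,\\
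p^-&\text{otherwise.}
\end{cases}
\end{equation}
By correctness of the blocks, the offset of $p(\sigma)$ is the field $o$.

\begin{lemma}\label{lem:record}
Let $\sigma$ be a record with $p(\sigma)=(o,y)$. Then
\begin{enumerate}
\item $w_1w_2=y_ry_{r+1}$;
\item $\sg P(\sigma,\tau_i)=y_i$ for all $i<\min(r,D-1)$;
\item $\sg G(\sigma)=\{o+iL-r\mid i\ge r+2,\ y_i=1\}$.
\end{enumerate}
In particular, if $r=0$, then $\sg{Out}^c(\sigma)=\pos(p(\sigma))[\hat t{:=}c]$.
\end{lemma}

\begin{proof}
We use induction on $h$. Note that $h+1<L$, so $\tau_i<T$ exactly when $i<D-1$.

Let $\st{op}=\st{set}(e)$. Since $j=j(r+1)\le r$, the bits $y_r,y_{r+1}$ do not depend on $y^-$, which gives Point~1. Also $y_i=0$ for $i\geq r+2$, and $\sg V(\sigma)=\emptyset$, which gives Point~3. In Point~2 the entries $i\ge j$ are written directly. The entries $i<j$ are copied from below, where they are right by~\eqref{eq:copy} or by the induction hypothesis.

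Let $\st{op}=\st{guess}(b)$. The words $y$ and $y^-$ agree below $r$, so Point~2 is inherited. If $r<D$, then $y_r=b$ and $y_{r+1}=y^-_{r+1}=w_1(\sigma\dn)$; otherwise both bits are zero. This proves Point~1. If $r\ge D-1$, then $\tau_r\ge T$ and both sets in Point~3 are empty. If $r<D-1$, then Point~2 for $\sigma\dn$ shows that $\sg V(\sigma,t)$ holds exactly when $t\ge\tau_r$ and $b=y^-_r$. For $b\ne y^-_r$ both sets are again empty. For $b=y^-_r$ we have $y=y^-$. The term $\sg G^-$ supplies the entries $i\ge r+3$, and $w_2(\sigma\dn)$ supplies entry $r+2$. None of them is suppressed by $\sg V$, because $h+r+1<L$ gives $o+(r+2)L-r\ge\tau_r$.

The last claim follows from Points 1 and 3.
\end{proof}

\section{The core of the proof of Theorem~\ref{thm:technical}}\label{sec:core}

Assume for now that we have a tester for ``$\sigma$ is a record''. We describe a finite system and then a small PDS that is bisimilar to it.

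After substituting the equations of Section~\ref{sec:records} into one another, we have $x(\sigma,t)=f(v)$ for a single Boolean function $f$ of constant arity. The vector $v$ has entries of four kinds:
\begin{enumerate}
\item[(i)] the bits of the name of the signal $x$;
\item[(ii)] the truth values of the conditions on $t$ and $\sigma$ that occur in the equations and mention no signal;
\item[(iii)] the values of all signals at $(\sigma,t-1)$;
\item[(iv)] the four values $z(\sigma\dn,t-1)$.
\end{enumerate}
By Lemma~\ref{lem:circuit}, each condition in (ii), viewed as a predicate of $[t]\sigma$, has a tester that can be constructed in polynomial time.

\paragraph{The finite system.}
Fix a sufficiently large $W=O(m)$. Let $N_0u=u$, let $N_{i+1}u=\{N_iu,N_iJ\}$, and let $N=N_W$. For $Y\subseteq[0,T)$ let the list $\Lambda(Y)$ be the complete binary tree of nested pairs, of depth $\ell$, whose leaf number $t$ is $B(t,1)$ if $t\in Y$ and $B(t,0)$ otherwise. For $t\in[0,T)$, $c\in\{0,1\}$, patterns $p$ and $1\le r<R$ define
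\begin{align*}
J&=\tup{N\Lambda(\emptyset),\ \{\{NJ\}\}},\\
A_0(t,c,p)&=\tup{N\Lambda(\pos(p)[t{:=}c]),\ \{\{NJ\}\}},\\
A_r(t,c,p)&=\big\langle N\Lambda(\emptyset),\ \Gate\big(\{NA_{r-1}(t,c,p)\};\,S_r^0(t,p),S_r^1(t,p)\big)\big\rangle,\\
S_r^c(t,p)&=\{NA_{r-1}(t,c,\pi_{r,e}(p))\mid e\in\{0,1\}^3\},\\
E(t,c)&=A_{R-1}(t,c,(0,0^D)),\\
B(t,c)&=\Gate^c(Z_t^0,Z_t^1),\qquad\text{where }Z_t^b=\{\tup v_t\mid f(v)=b\}.
\end{align*}
The tuple $\tup v_t$ represents an entry $b$ of $v$, according to its kind, by (i) $d^b$, (ii) the process $u^b$ of the relevant tester, (iii) $NB(t-1,b)$, or (iv) $NE(t-1,b)$. Here $B(-1,b)=E(-1,b)=d^b$.

These are finitely many guarded equations over bisimulation-finite constants. They therefore define bisimulation-finite processes. The next two lemmata say that the pattern is forgotten and the bit $c$ is not.

\begin{lemma}\label{lem:forget}
$A_{R-1}(t,c,p)=E(t,c)$ for all $t,c,p$.
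\end{lemma}

\begin{proof}
We show, for $D\le r<R$, that $A_r(t,c,(o,y))$ depends on the pattern only through the first $\max(2D-r,0)$ bits of $y$ and the bits of $o$ with numbers above $r-2D$. For $r=D$ this is trivial, and for $r=R-1$ it is the lemma.

Let $r>D$. Choose $e$ with $e_1=y_{j(r)}$ and, if $r>2D$, with $e_3$ equal to bit $r-2D$ of $o$. By the induction hypothesis $A_{r-1}(t,c,p)=A_{r-1}(t,c,\pi_{r,e}(p))$. So $NA_{r-1}(t,c,p)\in S^c_r(t,p)$. By Lemma~\ref{lem:gate}(1), $A_r(t,c,p)$ is determined by $c$, $S_r^0(t,p)$ and $S_r^1(t,p)$. These sets do not depend on the bits overwritten by $\pi_{r,e}$, nor on those already irrelevant for $A_{r-1}$.
\end{proof}

\begin{lemma}\label{lem:separate}
$B(t,0)\ne B(t,1)$ and $E(t,0)\ne E(t,1)$ for all $t$.
\end{lemma}

\begin{proof}
The map $N$ is injective, since $\{u,s\}=\{u',s\}$ implies $u=u'$. We use induction on $t$, starting from $-1$. By the induction hypothesis the tuples $\tup v_t$ are pairwise distinct. So $Z_t^0$ and $Z_t^1$ are disjoint, and they are nonempty because of the constant signals. Points 1 and 2 of Lemma~\ref{lem:gate} give $B(t,0)\ne B(t,1)$.

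Consequently $\Lambda(Y)$ determines whether $t\in Y$, and $A_0(t,0,p)\ne A_0(t,1,p')$ for all $p,p'$. Lemma~\ref{lem:gate}(2), applied with $K^c=\{NA_{r-1}(t,c,p)\mid p\text{ a pattern}\}$, carries this property from $A_{r-1}$ to $A_r$. Thus $E(t,0)\ne E(t,1)$.
\end{proof}

\paragraph{The pushdown system.}
The \emph{main configurations} and their \emph{intended values} are the following, for arbitrary stacks $\sigma$ and signals $x$:
\[
\begin{array}{l@{\qquad}l}
\st{junk}\ \sigma&J\\
\st{list}_x\ \sigma&\Lambda(x(\sigma))\\
\st{bool}_x\ [t]\sigma&B(t,x(\sigma,t))\\
\st{pop}\ \fr(r,z,t)\sigma&A_r\big(t,\,z(\sigma\dn,t),\,p_z(\sigma\dn)\big)\quad(0\le r<R)\\
\st{push}^c\ \sigma&A_r(\hat t,c,p(\sigma))\text{ if $\sigma$ is a record, and $J$ otherwise.}
\end{array}
\]
For $r=0$ we use a separate copy of the state $\st{pop}$. A frame stores $r-1$, so this copy is entered when its counter underflows.

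Main configurations are connected by \emph{jumps}. A jump takes exactly $W$ steps labeled $a$. It pops and pushes $O(m)$ bits, possibly guessing the pushed ones, and idles for the remaining time. For example, it can decrement the number on top of the stack and detect underflow. The step number is kept in the control state. Whenever $i+1$ steps remain, there is an additional $a$-transition to a state that idles for $i$ steps and thereby reaches $\st{junk}$.

To \emph{evaluate} an expression means to replace its main configurations by their intended values. If one outcome of a jump has intended value $u$ and all others have $J$, then the jump evaluates to $Nu$. Indeed, with $i$ steps remaining, the node on the way to that outcome evaluates to $N_iu$ and every other node to $N_iJ$.

To \emph{push a block} means to write prescribed fields $\st{first}$ and $\st{op}$ and to guess all other bits. By Observation~\ref{obs:unique}, the preceding paragraph applies to all such jumps below.

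We now give the transitions. In each case we check that they evaluate to the intended value.

\begin{enumerate}
\item The state $\st{junk}$ follows the equation for $J$, with jumps to $\st{list}_{\sg0}$ and to $\st{junk}$.

\item The state $\st{list}_x$ pushes $[t]$ along a binary tree of pairs and enters $\st{bool}_x$.

\item Consider $\st{pop}\ \fr(r,z,t)\sigma$ and put $p=p_z(\sigma\dn)$. For $r\ge1$ it follows the equation for $A_r$, with a jump to $\st{list}_{\sg0}$ as first component. The first argument of $\Gate$ is the jump that decrements $r$ and returns to $\st{pop}$. The member of $S^c_r(t,p)$ indexed by $e$ is the jump that pushes a block with $\st{first}=1$ and $\st{op}=\st{set}(e)$ and enters $\st{push}^c$. By~\eqref{eq:target} it evaluates to $NA_{r-1}(t,c,\pi_{r,e}(p))$.

For $r=0$ it follows the equation for $A_0$. The first component is the jump that pops the frame and one block and enters $\st{list}_z$. If $z=\sg C$, the jump also pops the next frame, reads its name $z'$, and enters $\st{list}_{\sg C_{z'}}$ instead. It evaluates to $N\Lambda(z(\sigma\dn))$, which is right because $\pos(p)[t{:=}z(\sigma\dn,t)]=z(\sigma\dn)$.

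\item The configuration $\st{push}^c\,\sigma$ is a pair whose first component jumps to $\st{list}_{\sg{Out}^c}\,\sigma$. Let $S^{c'}$ consist of the eight jumps that push a block with $\st{op}=\st{set}(e)$ and enter $\st{push}^{c'}$. Let $g_b$ be the jump that pushes a block with $\st{op}=\st{guess}(b)$ and enters $\st{push}^c$. All these blocks have $\st{first}=0$. The second component is
\[
\Gate(\{g_0,g_1\};S^0,S^1)\ \text{ if }c=0,\qquad\Gate(\{g_0\};S^0,S^1\cup\{g_1\})\ \text{ if }c=1.
\]
The first component evaluates correctly by Lemma~\ref{lem:record} if $\sigma$ is a record with $r=0$, and because $\sg{Out}^c(\sigma)=\emptyset$ otherwise.

If $\sigma$ is not a record, or if $r=0$, then all jumps in the second component evaluate to $NJ$, so the component evaluates to $\{\{NJ\}\}$. Otherwise $S^{c'}$ evaluates to $S_r^{c'}(\hat t,p(\sigma))$. By~\eqref{eq:target}, one of $g_0,g_1$ evaluates to $u=NA_{r-1}(\hat t,c,p(\sigma))$, and the other to $u$ or to a member of $S_r^c(\hat t,p(\sigma))$. Lemma~\ref{lem:gate}(3) gives the intended value.

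\item The configuration $\st{bool}_x\,[t]\sigma$ is $\Gate(\{u\};Z^0,Z^1)$, where $Z^c$ contains a realization of $\tup v_t$ for every $v$ with $f(v)=c$. An entry $b$ is realized, according to its kind, by
\begin{enumerate}
\item[(i)] $d^b$;
\item[(ii)] the state $q^b$ of the tester;
\item[(iii)] a jump to $\st{bool}_b\,[t-1]\sigma$, for the constant signal $b$;
\item[(iv)] a jump that builds $\fr(R,\sg X,t-1)\sigma$, pushes a block with $\st{first}=1$ and $\st{op}=\st{set}(000)$, and enters $\st{push}^b$.
\end{enumerate}
The last jump evaluates to $NE(t-1,b)$ by Lemma~\ref{lem:forget}.

The tuple $u$ consists of (i) the processes $d^b$ that spell the name $x$, (ii) the test states $q$, (iii) jumps to $\st{bool}_{\bar x}\,[t-1]\sigma$ for all signals $\bar x$, and (iv) jumps to $\st{pop}\ \fr(R-1,z,t-1)\sigma$ for all $z$. Again by Lemma~\ref{lem:forget}, the latter evaluate to $NE(t-1,z(\sigma\dn,t-1))$. For $t=0$ all jumps of kinds (iii) and (iv) detect the underflow and end in $d^b$, where $b$ is the constant or the value at time $-1$ that they represent.

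Thus $u$ evaluates to $\tup v_t$ for the actual vector $v$, which satisfies $f(v)=x(\sigma,t)$. Lemma~\ref{lem:gate}(1) gives $B(t,x(\sigma,t))$.
\end{enumerate}

Besides the testers, this PDS has a constant number of main states and of kinds of jumps, each needing polynomially many control states. By Lemma~\ref{lem:unique}, every main configuration is bisimilar to its intended value. Let $q,q^0,q^1$ push $[T-1]$ and enter $\st{bool}_{\sg{Acc}}$, $\st{bool}_{\sg0}$, $\st{bool}_{\sg1}$, respectively. By Lemma~\ref{lem:separate} this is the required tester.

\paragraph{Testing records.}
It remains to remove the initial assumption. If $D=1$, then $R=\ell+3$. Being a record is then a property of the top $(R+3)m$ bits that can be checked in time polynomial in $m$. Lemma~\ref{lem:circuit} gives a tester, which proves Theorem~\ref{thm:technical} for $D=1$.

For arbitrary $D$ the triple $(1,L,m)$ is admissible too. Let $\varphi_0$ and $\psi_0$ say that the top block is correct, with respect to $(D,L,m)$, and has $\st{first}=0$ and $\st{first}=1$, respectively. Both have testers by Lemma~\ref{lem:circuit}. Since records have $h<R<L$, a stack is a record if and only if $\chain_{\varphi_0,\psi_0}(\sigma,t)$ holds for some $t\in[0,L)$. The case $D=1$ supplies a tester for this predicate in polynomial time. This completes the proof of Theorem~\ref{thm:technical}.\qed

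\section{Systems with one control state}\label{sec:bpa}

We turn to Theorem~\ref{thm:bpa}. Using a fresh initial symbol and the normal form of~\cite[Appendix]{GP20}, we may assume that the initial configuration is one symbol, that rules have right-hand sides of length at most $2$, and that there are $n=O(|\Pp|)$ stack symbols.

The \emph{norm} $\nm\alpha$ is the length of a shortest run from $\alpha$ to $\varepsilon$, or $\infty$ if there is none. It is additive. If it is finite, $\alpha$ is \emph{normed}; otherwise $\alpha x\sim\alpha$ for all $x$. For finite or infinite words $x,y$ we have
\begin{equation}\label{eq:contract}
x\sim_ky\quad\text{implies}\quad\alpha x\sim_{k+\nm\alpha}\alpha y.
\end{equation}
A step that decreases the norm replaces a symbol by at most two symbols of smaller norm. By induction along the order of norms, normed symbols have norm below $2^n$, and a norm-decreasing run from one symbol visits only words of length at most $n$.

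\paragraph{Symbols forget little.}
For normed $\delta$, call a pair $(x,k)$ \emph{$\delta$-ambiguous} if there is $y\not\sim_kx$ with $\delta y\sim_{k+\nm\delta}\delta x$. Two pairs $(x,k),(x',k')$ are \emph{apart} if $x\not\sim_{\min(k,k')}x'$. Let $\wid(\delta)$ be the supremum of the sizes of finite families of $\delta$-ambiguous pairs that are pairwise apart. Thus $\wid(\varepsilon)=0$.

\begin{lemma}\label{lem:additive}
$\wid(\delta\delta')\le\wid(\delta)+\wid(\delta')$.
\end{lemma}

\begin{proof}
Take such a family for $\delta\delta'$. At most $\wid(\delta')$ of its members are $\delta'$-ambiguous. For every other member $(x,k)$, the pair $(\delta'x,k+\nm{\delta'})$ is $\delta$-ambiguous. These new pairs are pairwise apart: for members $(x,k),(x',k')$ with $k\le k'$, the relation $\delta'x\sim_{k+\nm{\delta'}}\delta'x'$ would imply $x\sim_kx'$.
\end{proof}

\begin{lemma}\label{lem:width}
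$\wid(X)\le2^{O(n^2\log n)}$ for every normed symbol $X$.
\end{lemma}

\begin{proof}
Let $(x,k)$ be $X$-ambiguous, with witness $y$. Pop $X$ from $Xx$ by a shortest run, and match this run from $Xy$. The matching run cannot decrease the norm of the part above $y$ in every step, since $x\not\sim_ky$. Stop after the first step in which it fails to do so. Doing the same with $x$ and $y$ exchanged, we obtain
\[
\delta x\sim_{k+\nm\delta}\alpha y,\qquad\delta'y\sim_{k+\nm{\delta'}}\alpha'x,\qquad\nm\alpha>\nm\delta,\qquad\nm{\alpha'}>\nm{\delta'}.
\]
Here $\delta,\delta'$ consist of at most $n$ symbols of norm below $\nm X$, and $|\alpha|,|\alpha'|\le n+1$. There are at most $(n+1)^{4n+2}$ such quadruples.

Consider pairs $(x_i,k_i)$ that are pairwise apart, with witnesses $y_i$ and a common quadruple. For $1\le k\le\min(k_i,k_j)$, \eqref{eq:contract} gives
\begin{equation}\label{eq:cross}
y_i\sim_{k-1}y_j\Rightarrow\delta x_i\sim_{k+\nm\delta}\delta x_j,\qquad
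x_i\sim_{k-1}x_j\Rightarrow\delta'y_i\sim_{k+\nm{\delta'}}\delta'y_j.
\end{equation}
Let $m_i\le k_i$ be the largest number such that $(x_i,m_i)$ is $\delta$-ambiguous or $(y_i,m_i)$ is $\delta'$-ambiguous, and let $m_i=0$ if there is none.

We claim that $x_i\not\sim_{m_i}x_j$ whenever $i\ne j$ and $m_i\le m_j$. Indeed, let $m_i<k\le\min(k_i,k_j)$. By~\eqref{eq:cross} and the maximality of $m_i$, the relation $x_i\sim_{k-1}x_j$ implies $y_i\sim_ky_j$, and hence $x_i\sim_kx_j$. So $x_i\sim_{m_i}x_j$ would contradict that the pairs are apart.

By the claim, at most one index has $m_i=0$. Also by the claim, the $\delta$-ambiguous pairs $(x_i,m_i)$ are pairwise apart. For the remaining indices, the pairs $(y_i,m_i)$ are $\delta'$-ambiguous. They are pairwise apart too: if $m_i\le m_j$ and $y_i\sim_{m_i}y_j$, then \eqref{eq:cross} gives $x_i\sim_{m_i}x_j$, since $(x_i,m_i)$ is not $\delta$-ambiguous. So there are at most $1+\wid(\delta)+\wid(\delta')$ indices. With Lemma~\ref{lem:additive} we obtain
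\[
\wid(X)\le(n+1)^{4n+2}\Big(1+2n\max_{\nm Y<\nm X}\wid(Y)\Big),
\]
where $\max\emptyset=0$. This recursion has depth at most $n$.
\end{proof}

The next corollary is a quantitative form of a special case of a finiteness lemma of Christensen, H\"uttel and Stirling~\cite{CHS}.

\begin{corollary}\label{cor:solutions}
If $Y$ is a symbol and $\nm Y<\nm\theta$, then $Y\mu\sim\theta\mu$ has at most $\wid(Y)+1$ pairwise non-bisimilar solutions $\mu$.
\end{corollary}

\begin{proof}
Take a finite set of at least two such solutions. For each $\mu$ in it, let $k$ be least such that $\mu$ is $\sim_k$-related to no other member. The pairs $(\mu,k)$ are pairwise apart. Some other member satisfies $\mu'\sim_{k-1}\mu$, so $Y\mu'\sim\theta\mu'\sim_{k+\nm Y}\theta\mu\sim Y\mu$. Hence $(\mu,k)$ is $Y$-ambiguous.
\end{proof}

\paragraph{Counting classes.}
Following Jan\v{c}ar~\cite{Jan} and G\"oller and Parys~\cite{GP20,GP23}, we compare a popping run with a matching run from a periodic stack and look at the last ascent of the latter. Corollary~\ref{cor:solutions} lets us use an ascent of linear rather than exponential height. Call a number \emph{small} if it is bounded by $2^{O(n^2\log n)}$.

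\begin{proof}[Proof of Theorem~\ref{thm:bpa}(1)]
Let $\gamma=X_1\cdots X_k$ be reachable. We may assume that $k>n+1$ and that $X_1,\dots,X_{n+1}$ are normed, since otherwise $\gamma$ is bisimilar to a word of length at most $n+1$. On a run to $\gamma$, the last configuration of length $k-i+1$ has the form $Y_iX_{i+1}\cdots X_k$. Choose $i<j\le n+1$ with $Y_i=Y_j$, and write $\gamma=\alpha\beta x$ with $\alpha=X_1\cdots X_i$ and $\beta=X_{i+1}\cdots X_j$. Then $Y_i\to^*Y_i\beta$ and $Y_i\to^*\alpha$, so all words $\beta^ex$ are reachable. The number of pairs $(\alpha,\beta)$ is small. It remains to show that, for fixed $\beta$, the number of classes of such $x$ is small.

If $\beta^ix\sim\beta^jx$ with $i<j$, then $\beta^ix\sim\beta^\omega$ by~\eqref{eq:contract}. As the index is finite, there is a least $e$ with $\beta^ex\sim\beta^\omega$, and the words $x,\beta x,\dots,\beta^ex$ are pairwise non-bisimilar. Pop $\beta^e$ from $\beta^ex$, using one fixed shortest run for each copy of $\beta$. Let $\eta$ be a matching run from $\beta^\omega$. Its \emph{height} is the net growth of its stack. A \emph{sample} is a moment at which the popping run is in some $\beta^ix$. Its \emph{age} is the least $d$ such that $d$ steps earlier the height was smaller by $n$, or $\infty$ if there is no such $d$.

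\emph{For each age, all samples of that age belong to a small set of classes that does not depend on $x$.} For age $\infty$, the configuration of $\eta$ consists of at most $n$ symbols on top of a suffix of $\beta^\omega$. For age $d$, the last $d$ steps of $\eta$ lead from some $Y\mu$ to $\xi\mu$, where $Y\to^d\xi$ and $|\xi|=n+1$. The same steps of the popping run remove a word $\delta$ of norm $d$, which is determined by $\beta$ and $d$. Hence
\[
\beta^ix\sim\xi\mu\qquad\text{and}\qquad Y\mu\sim\delta\beta^ix\sim\delta\xi\mu.
\]
If $Y$ is not normed, then $\beta^ix\sim\xi$. Otherwise $\nm Y<d+\nm\xi=\nm{\delta\xi}$, because $\xi$ is too long to be reached by a norm-decreasing run. By Corollary~\ref{cor:solutions} and Lemma~\ref{lem:width}, the number of classes of $\mu$ is small for each choice of $Y$ and $\xi$. This proves the claim.

\emph{The number $e$ is small.} Cut the run into windows of $K=(n+1)^{n+1}$ copies of $\beta$, ignoring a shorter remainder. A window has $d_0=K\nm\beta$ steps and, not counting its first moment, $K$ samples. Call it \emph{special} if one of them has age $\infty$ or at most $d_0$. Samples are pairwise non-bisimilar, so the number $F$ of special windows is small.

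Consider any other window, with initial height $H_0$, minimal height $H_{\min}$ and final height $H$. Each sample is less than $n$ above the minimal height since the start of the window. So its configuration consists of at most $n$ symbols on top of one of $H_0-H_{\min}+1$ fixed words. Thus $K\le(H_0-H_{\min}+1)(n+1)^n$, and
\[
H<H_{\min}+n\le H_0.
\]
The last sample has finite age, so the height $H-n<H_{\min}$ occurred before the window. Therefore the difference between the current height and the lowest height so far decreases over this window. Over a special window it grows by at most $d_0$. It starts at zero and is never negative, so there are at most $F(d_0+1)$ windows. Hence $e$ is small.

Finally, $x$ is the sample at the end of the run. Its age is $\infty$ or at most $e\nm\beta$, so it belongs to a small set of classes.
\end{proof}

For hardness we follow Kiefer's use of countdown games for BPA bisimilarity~\cite{Kie}. We add a counter that saturates, so that the resulting processes are bisimulation-finite.

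\begin{proof}[Proof of Theorem~\ref{thm:bpa}(2)]
Membership follows from Point~1 and Theorem~\ref{thm:known}.

A \emph{countdown game} consists of a finite graph with positive edge weights, an initial node, and a target $K$, with all numbers in binary. In each round the first player names the weight of an edge leaving the current node, and the second player moves along an edge of that weight. The first player wins if the total weight becomes exactly $K$. Deciding the winner is $\EXP$-complete~\cite{JLS}.

Let $2^k$ exceed $K$ and all weights. We use symbols $U_0,\dots,U_{k-1},\Omega$ and a symbol $\partial$ without rules. For $d<2^k$ let $U(d)$ be the word of those $U_j$ for which $2^j$ occurs in the binary expansion of $d$. The rules, all labeled $a$, are
\[
\Omega\to\Omega\mid U(K)\partial,\qquad U_0\to\varepsilon\mid\Omega\mid U(K)\partial,\qquad U_{j+1}\to\alpha U_j\ \text{ whenever }U_j\to\alpha.
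\]
Then $U(d)x\sim U_0^dx$. The processes $c_i=U_0^i\partial$ satisfy $c_{i+1}=\{c_i,\Omega,c_K\}$, and $\Omega=\{\Omega,c_K\}$. So $c_i=\Omega$ for $i>K$. The distance from $c_i$ to a state without transitions is $\min(i,K+1)$. Hence $c_i=c_K$ only for $i=K$.

We define a push game that starts from the stack $\partial$ and adds $d$ by pushing $U(d)$; larger choices are split into binary ones. Its terminal node compares the stack with $c_K$. Before each round of the countdown game Attacker may demand an audit. Defender then decides for each $j<k$ whether to add $2^j$, and the play moves to the terminal node. If there is no audit, Defender either moves to the terminal node or plays a round as the first player.

If the first player wins the countdown game, Defender follows her strategy and stops at $K$. The total never exceeds $K$, so she also passes any audit. Otherwise Attacker follows the second player's strategy and demands an audit once the total exceeds $K$. All stacks fall into the $K+2$ classes $c_0,\dots,c_{K+1}$. Lemmata~\ref{lem:game} and~\ref{lem:reduction} now complete the reduction without adding control states.
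\end{proof}

\section{Conclusion}

The largest finite bisimulation quotient of an $\varepsilon$-free pushdown system of size $n$ has $2^{2^{n^{\Theta(1)}}}$ states, and that of a BPA has $2^{n^{\Theta(1)}}$ states. The corresponding finiteness problems are complete for 2-$\EXP$ and for $\EXP$. We have not optimized the polynomials in the exponents. It remains open whether two control states already allow a doubly exponential quotient.

\end{document}
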